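\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\Du}{D_{\mathbf u}}
\newcommand{\lexc}{\le_{\rm exc}}

\begin{document}

\title[A short proof of the abc theorem of Ru and Wang]{A short proof of the abc theorem of Ru and Wang for highly ramified entire curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: Primary 32H30; Secondary 32Q45, 30D35}

\begin{abstract}
Ru and Wang proved Vojta's abc conjecture for entire curves in $\PP^n(\CC)$ that meet the coordinate hyperplanes only with high multiplicity. We give a short proof of their theorem, with an effective bound for the multiplicity and an explicit exceptional set. It uses only the first main theorem, the logarithmic derivative lemma and elementary algebra. The version for projective toric varieties follows from the same argument.
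\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a normal crossing divisor on a smooth complex projective variety $X$. When $K_X+D$ is big, a conjecture of Griffiths and Lang predicts that every Zariski dense entire curve $f:\CC\to X$ meets $D$. Nevanlinna theory asks how often it must do so. We write $T_{D,f}(r)$ for the characteristic function, $N_f(D,r)$ for the counting function, and $N^{(1)}_f(D,r)$ for the counting function without multiplicities. The symbol $\lexc$ marks an inequality valid outside a set of radii of finite measure. The expected answer is the following (see \cite{Vojta}).

\medskip
\noindent{\bf Vojta's abc conjecture.} {\it Given an ample divisor $A$ and $\epsilon>0$, there is a proper Zariski closed set $Z\subset X$ such that every non-constant entire curve with $f(\CC)\not\subset Z$ satisfies
$$T_{K_X+D,f}(r)\lexc N_f^{(1)}(D,r)+\epsilon T_{A,f}(r).$$}

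A proof for surfaces appears in a recent preprint of B.~Guo, Hou and Xie \cite{GHX}. In arbitrary dimension, Ru and Wang \cite{RW} obtained the following case, after J.~Guo and Wang \cite{GW} had treated $n=2$. Our purpose is to give a short proof of it.

\begin{mainthm}
Let $G\in\CC[x_0,\dots,x_n]$ be homogeneous of degree $d\ge1$, without monomial or repeated factors. Suppose that $[G=0]$ and the hyperplanes $H_i=[x_i=0]$, $0\le i\le n$, are in general position. For each $\epsilon>0$ there are an effectively computable positive integer $\ell$ and an explicit proper Zariski closed set $Z\subset\PP^n(\CC)$ with the following property. Let $f:\CC\to\PP^n(\CC)$ be a non-constant holomorphic map with reduced representation $\mathbf f=(f_0,\dots,f_n)$. If $f(\CC)\not\subset Z$ and every zero of every $f_i$ has multiplicity at least $\ell$, then
\begin{itemize}
\item[\rm(i)] $N_{G(\mathbf f)}(0,r)-N^{(1)}_{G(\mathbf f)}(0,r)\lexc\epsilon T_f(r)$,
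\item[\rm(ii)] $(d-\epsilon)T_f(r)\lexc N^{(1)}_{G(\mathbf f)}(0,r)$.
\end{itemize}
\end{mainthm}

The proof in \cite{RW} follows \cite{CHSX} in passing to a parabolic Riemann surface on which $f$ omits the $H_i$. On that surface it establishes Cartan's theorem, then a second main theorem with moving targets, and then a version of the GCD theorem of Levin and Wang \cite{LW}. Rational curves are treated separately, by the function field theorem of Guo, Nguyen, Sun and Wang \cite{GNSW}. We need none of these results. We stay on $\CC$ and solve one system of linear equations, which produces a function vanishing to high order at the multiple zeros of $G(\mathbf f)$.

Several ideas in the proof come from earlier work. Reaching truncation level one by means of an auxiliary divisor, with high contact along a locus of codimension two, is the method of Yamanoi \cite{Y} and of Noguchi, Winkelmann and Yamanoi \cite{NWY}; see also \cite{ZW}. They construct the divisor from non-reduced subschemes of jet spaces, for a fixed Zariski dense curve in a semi-abelian variety. The derivation $\Du$ and the coprimality argument attached to it go back to \cite{CZ,GSW,GW}. The dimension count for two coprime polynomials is the one used in \cite{Levin,LW}. The induction by monomial changes of variables is a streamlined form of the reduction in \cite{GNSW}, which is also used in \cite{RW}. Our contribution is the elementary construction in Theorem~\ref{key}. Its constants do not depend on the curve, and it allows the curve to meet the boundary.

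What we prove is an inequality that assumes neither ramification nor general position. Let $\bu=(u_1,\dots,u_n)$ be a tuple of nonzero meromorphic functions on $\CC$, not all constant. Put $T_\bu(r)=\sum_iT_{u_i}(r)$. Let $S$ be the set of all zeros and poles of the $u_i$, and let $N_S(r)$ be its counting function, each point being counted once. For a polynomial
$$F=\sum_{a\in I}\alpha_a\bx^a\in\CC[x_1,\dots,x_n],\qquad \alpha_a\neq0,$$
let $T_{F,\bu}(r)$ be the characteristic function of the curve $[\bu^a]_{a\in I}$ in $\PP^{|I|-1}(\CC)$. For $\beta\in\ZZ^n$ put $|\beta|=\sum_i|\beta_i|$ and write
$$F(x_1w^{\beta_1},\dots,x_nw^{\beta_n})=w^eQ_\beta(w),\qquad e\in\ZZ,\quad Q_\beta\in\CC[\bx][w],\quad Q_\beta(0)\ne0 .$$
Let $\Delta_{F,\beta}\in\CC[\bx]$ be the discriminant of $Q_\beta$ in $w$, taken to be $1$ if $Q_\beta$ does not involve $w$. The exceptional set is defined by
\begin{equation}\label{R}
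R_{F,B}=\prod_{\emptyset\ne J\subset I}\Big(\sum_{a\in J}\alpha_a\bx^a\Big)\cdot\prod_{|\beta|\le B}\Delta_{F,\beta}.
\end{equation}

\begin{theorem}\label{abc}
Let $F\in\CC[x_1,\dots,x_n]$ be non-constant, of degree at most $d$, and without monomial or repeated factors. Let $\epsilon>0$. There are positive integers $B$ and $C$, effectively computable from $n$, $d$ and $\epsilon$, such that $R_{F,B}\neq0$ and
$$T_{F,\bu}(r)\lexc N^{(1)}_{F(\bu)}(0,r)+\epsilon T_\bu(r)+CN_S(r)$$
for every $\bu$ as above with $R_{F,B}(\bu)\not\equiv0$.
\end{theorem}

Theorem~\ref{abc} also gives the toric result \cite[Theorem 3]{RW} directly.

\begin{theorem}\label{toric}
Let $X$ be a nonsingular projective toric variety with boundary $D_0=X\setminus\mathbb G_m^n$. Let $D$ be a reduced effective divisor in general position with $D_0$, and let $A$ be a big divisor. For each $\epsilon>0$ there are a positive integer $\ell$ and a proper Zariski closed set $Z\subset X$ such that
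$$N_f(D,r)-N_f^{(1)}(D,r)\lexc\epsilon T_{A,f}(r),\qquad T_{D,f}(r)\lexc N^{(1)}_f(D,r)+\epsilon T_{A,f}(r)$$
whenever $f:\CC\to X$ is a non-constant entire curve, $f(\CC)\not\subset Z$, and every point of $f^*D_0$ has multiplicity at least $\ell$.
\end{theorem}

Section~\ref{motivation} describes the idea for rational functions. Section~\ref{nevanlinna} recalls the Nevanlinna theory we need and proves the bound for multiple zeros. Theorem~\ref{abc} is proved in Section~\ref{abcsection}, the Main Theorem in Section~\ref{mainsection}, and Theorem~\ref{toric} in Section~\ref{toricsection}.

\section{Motivation from rational functions}\label{motivation}

This section is informal and is not used later. Suppose that the $u_i$ are rational functions of degree at most $N$, where $N$ is much larger than $|S|$. The functions $u_i'/u_i$ have degree at most $|S|$, so it costs little to use them as coefficients. If $P$ is a polynomial of degree $m$ whose coefficients have degree $O(|S|)$, then $P(\bu)$ has degree at most $nmN+O(|S|)$.

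A multiple zero of $g=F(\bu)$ satisfies two equations, $g=0$ and $g'=0$. Both are polynomial in $\bu$ with coefficients of this kind, and we expect them to define a locus of codimension two. Each further order of vanishing of $P(\bu)$ at the multiple zeros should then impose $O(m^{n-2})$ linear conditions on $P$, while the number of coefficients of $P$ is of order $m^n$. So we can ask for vanishing to an order $t$ comparable to $m^2$. If $P(\bu)\not\equiv0$, then $g$ has at most $nmN/t+O(|S|)$ multiple zeros, and $m/t$ is as small as we please. If $P(\bu)\equiv0$, then some nontrivial monomial in the $u_i^{\pm1}$ has degree $O(|S|)$. We treat that monomial as a coefficient and start again with one variable fewer.

\section{Nevanlinna theory and multiple zeros}\label{nevanlinna}

\subsection{Small functions}
Let $\cM$ be the field of meromorphic functions on $\CC$, and let $r\ge1$. For $\varphi\in\cM$ we write $T_\varphi(r)=m_\varphi(r)+N_\varphi(\infty,r)$ as usual. We use the first main theorem, the standard inequalities for sums and products, and the logarithmic derivative lemma (see \cite{Hayman}): for $\varphi\not\equiv0$ and $j\ge1$,
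\begin{equation}\label{LDL}
m_{\varphi^{(j)}/\varphi}(r)\lexc o(T_\varphi(r))+O(1).
\end{equation}
This includes rational $\varphi$, for which the left side is $O(1)$.

Suppose that $\varphi_1,\dots,\varphi_q\in\cM$ are not all zero. Let $\chi$ be an entire function whose order at each point is the largest pole order of the $\varphi_j$ there. Jensen's formula, applied to the possibly non-reduced representation $(\chi\varphi_1,\dots,\chi\varphi_q)$, gives
\begin{equation}\label{jensen}
T_{[\varphi_1:\dots:\varphi_q]}(r)\le\sum_jm_{\varphi_j}(r)+N_\chi(0,r)+O(1).
\end{equation}

Fix $n$, $d$ and $\epsilon$. We call a quantity \emph{bounded} if it is at most a constant effectively computable from these three numbers alone. In contrast, the terms $O(1)$ and $o(T_\bu(r))$ and the exceptional radii may depend on all the data. Given $\bu$ and $0\le k\le n$, put
$$E_{k,\bu}(r)=N_S(r)+\sum_{i>k}T_{u_i}(r).$$
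In the rest of this section we fix $k\ge1$. We write $\cE(r)$ for any error term of the form
$$cE_{k,\bu}(r)+o(T_\bu(r)),\qquad c\ \text{bounded},$$
and call $\varphi\in\cM$ \emph{small} if $T_\varphi(r)\lexc\cE(r)$.

Constants are small, since $T_\bu(r)\to\infty$, and so are $u_{k+1},\dots,u_n$. Each $u_i'/u_i$ is small by \eqref{LDL}, because its poles are simple and lie in $S$. The derivative of a small function $\varphi\not\equiv0$ is small by \eqref{LDL}, because $T_{\varphi'}\le2T_\varphi+m_{\varphi'/\varphi}$ and $E_{k,\bu}\le3T_\bu+O(1)$. Hence \emph{a bounded number of field operations and differentiations, applied to small functions, yields a small function.}

A polynomial $P\in\cM[x_1,\dots,x_k]$ is called \emph{small} if it has bounded degree and small coefficients. We write $P(\bu)$ for $P(u_1,\dots,u_k)$, and identify $\ZZ^k$ with $\ZZ^k\times\{0\}\subset\ZZ^n$. Define a derivation of $\cM[x_1,\dots,x_k]$ by
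$$\Du(c\,\bx^b)=\Big(c'+c\sum_{i\le k}b_i\frac{u_i'}{u_i}\Big)\bx^b .$$
It does not raise degrees, it sends small polynomials to small polynomials, and it satisfies $(\Du P)(\bu)=P(\bu)'$.

\subsection{Borel's lemma}
Every degenerate case below leads to the same conclusion:
\begin{equation}\tag{$*$}\label{star}
\text{\it $\bu^b$ is small for some nonzero $b\in\ZZ^k$ with $|b|$ bounded.}
\end{equation}
It comes from the classical Wronskian proof of Borel's theorem.

\begin{lemma}\label{borel}
Let $P\ne0$ be a small polynomial. Let $g_1,\dots,g_q$ be the values at $\bu$ of its nonzero terms, and let $g=P(\bu)$ be their sum.
\begin{itemize}
\item[\rm(a)] If the $g_j$ are linearly independent over $\CC$, then $g_j=\sum_{i=0}^{q-1}c_{ij}g^{(i)}$ for each $j$, with small $c_{ij}$.
\item[\rm(b)] If they are linearly dependent over $\CC$, in particular if $P(\bu)\equiv0$, then \eqref{star} holds.
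\end{itemize}
\end{lemma}

\begin{proof}
Each $g_j$ has the form $c\,\bu^b$ with $c\not\equiv0$ small and $|b|$ bounded. So $g_j^{(i)}/g_j$ is small for $i<q$.

(a) The linear system $g^{(i)}=\sum_j(g_j^{(i)}/g_j)\,g_j$, $0\le i<q$, has small coefficients. Its determinant is the Wronskian of the $g_j$ divided by their product, and so is not identically zero. Solve it by Cramer's rule.

(b) Take a minimal dependent subfamily. After renumbering the terms and multiplying them by nonzero constants, we have $g_{s+1}=g_1+\dots+g_s$, where $s\ge1$ and $g_1,\dots,g_s$ are independent. By (a), the function $g_1/g_{s+1}=\sum_{i<s}c_{i1}\,g_{s+1}^{(i)}/g_{s+1}$ is small. It is a nonzero small multiple of some $\bu^b$ with $0<|b|\le2\deg P$.
\end{proof}

\subsection{The auxiliary function}
Let $N_g^{\rm mult}(r)$ be the counting function of the multiple zeros of $g$, each counted once.

\begin{theorem}[The key theorem]\label{key}
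Let $\Phi\in\cM[x_1,\dots,x_k]$ be a small polynomial of degree at most $d$, without monomial or repeated factors, such that $g=\Phi(\bu)\not\equiv0$. Let $L$ be a bounded positive integer. Then either \eqref{star} holds, or
$$N_g^{\rm mult}(r)\lexc\frac1LT_\bu(r)+\cE(r).$$
\end{theorem}

\begin{proof}
{\it Step 1: we may assume that $\Phi$ and $\Du\Phi$ are coprime.}
Put $y_i=x_i/u_i$. Then $\Du y_i=0$, so $\Du$ acts on a polynomial in the $y_i$ by differentiating its coefficients. Suppose that $H$ is an irreducible common factor of $\Phi$ and $\Du\Phi$. Scale it so that, as a polynomial in the $y_i$, it has a coefficient equal to $1$. Since $H^2\nmid\Phi$, the product rule gives $H\mid\Du H$. Comparing degrees, $\Du H=cH$ with $c\in\cM$, and the coefficient $1$ shows that $c=0$. Thus $H\in\CC[y_1,\dots,y_k]$.

As $H$ is not a monomial, it has a zero $\xi\in(\CC^*)^k$. The nonzero small polynomial $\Phi(\xi_1x_1,\dots,\xi_kx_k)$ then vanishes at $\bu$, and \eqref{star} holds by Lemma~\ref{borel}(b).

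\smallskip
{\it Step 2: a linear system.}
Put
$$\delta=\deg\Phi,\qquad m=2Lk^2d^2,\qquad t=Lm,\qquad h(j)=\binom{j+k}{k}.$$
Order the monomials in $x_1,\dots,x_k$ by degree and then lexicographically. Let $\mathcal V$ be the $\cM$-vector space of pairs $(U,V)$ of polynomials of degree at most $m-\delta$ such that no monomial of $V$ is divisible by the leading monomial of $\Phi$. Then
\begin{equation}\label{injective}
U\Phi+V\Du\Phi\neq0\quad\text{for all nonzero }(U,V)\in\mathcal V.
\end{equation}
Indeed, if this sum vanishes, then $\Phi\mid V$ by Step 1. Looking at leading monomials gives $V=0$, and so $U=0$.

The polynomial $h$ has degree $k$ and nonnegative coefficients, so $h''\le k^2h(m)/m^2$ on $[0,m]$. Since $m\ge2\delta$, the second difference $h(m)-2h(m-\delta)+h(m-2\delta)$ is at most $d^2k^2h(m)/m^2=h(m)/(2t)$. Therefore
\begin{equation}\label{dim}
\dim\mathcal V=2h(m-\delta)-h(m-2\delta)>\Big(1-\frac1t\Big)h(m).
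\end{equation}

For unknown pairs $(U_i,V_i)\in\mathcal V$, $0\le i<t$, consider the polynomials
$$P_\nu=\sum_{i+j=\nu}\frac1{j!}\big(U_i\,\Du^j\Phi+V_i\,\Du^{j+1}\Phi\big),\qquad0\le\nu<t,$$
which have degree at most $m$. The conditions
\begin{equation}\label{system}
P_1=\dots=P_{t-1}=0
\end{equation}
are $(t-1)h(m)$ homogeneous linear equations in the $t\dim\mathcal V$ coefficients of the $U_i$ and $V_i$. By \eqref{dim} there are more unknowns than equations. The system has bounded size and small coefficients, so Cramer's rule gives a nonzero solution in which all the $U_i$ and $V_i$ are small.

Let $\nu$ be the least index with $(U_\nu,V_\nu)\ne0$. Then $P_\nu=U_\nu\Phi+V_\nu\Du\Phi$ is nonzero by \eqref{injective}, and \eqref{system} forces $\nu=0$. So $P_0$ is a nonzero small polynomial. If $p=P_0(\bu)$ vanishes identically, then \eqref{star} holds by Lemma~\ref{borel}(b). We therefore assume that $p\not\equiv0$. Since $\deg P_0\le m$, we have
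\begin{equation}\label{height}
N_p(0,r)\le T_p(r)+O(1)\lexc mT_\bu(r)+\cE(r).
\end{equation}

\smallskip
{\it Step 3: the order of vanishing of $p$.}
Let $z_0$ be a multiple zero of $g$ which is neither in $S$ nor a pole of a coefficient of some $U_i$ or $V_i$. The function
$$\Psi(z,s)=\sum_{i=0}^{t-1}s^i\big(U_i(\bu)(z)\,g(z+s)+V_i(\bu)(z)\,g'(z+s)\big)$$
is holomorphic near $(z_0,0)$. For $\nu<t$, the coefficient of $s^\nu$ in its Taylor series is $P_\nu(\bu)(z)$. By \eqref{system},
$$\Psi(z,s)=p(z)+s^t\,\Theta(z,s)$$
with $\Theta$ holomorphic near $(z_0,0)$. Now put $s=z_0-z$. The left side vanishes because $g(z_0)=g'(z_0)=0$. Hence $p$ vanishes to order at least $t$ at $z_0$.

The points we excluded contribute at most $\cE(r)$ to $N_g^{\rm mult}(r)$. Thus $N_g^{\rm mult}(r)\lexc t^{-1}N_p(0,r)+\cE(r)$. Since $m/t=1/L$, the theorem follows from \eqref{height}.
\end{proof}

\section{The abc theorem for meromorphic functions}\label{abcsection}

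\begin{proof}[Proof of Theorem~\ref{abc}]
The substitution $x_i\mapsto x_iw^{\beta_i}$ is an automorphism of $\CC[\bx][w,w^{-1}]$, so $Q_\beta$ has no repeated factor in this ring. Since $Q_\beta(0)\ne0$, Gauss's lemma shows that it has none in $\CC(\bx)[w]$. Thus $\Delta_{F,\beta}\ne0$, and $R_{F,B}\ne0$ for every $B$.

We prove the following statement by induction on $k$, for all $d$ and $\epsilon$ at once: \emph{there are bounded positive integers $B$ and $C$ such that, for $F$ as in the theorem, $R_{F,B}(\bu)\not\equiv0$ implies}
\begin{equation}\label{claim}
T_{F,\bu}(r)\lexc N^{(1)}_{F(\bu)}(0,r)+\epsilon T_\bu(r)+CE_{k,\bu}(r).
\end{equation}
The theorem is the case $k=n$. The case $k=0$ holds because $T_{F,\bu}\le d|I|\,T_\bu+O(1)$, $|I|\le\binom{n+d}n$ and $T_\bu\le E_{0,\bu}$.

Let $k\ge1$, and suppose that $R_{F,B}(\bu)\not\equiv0$, where $B\ge1$ will be chosen at the end. Put
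$$\Phi=F(x_1,\dots,x_k,u_{k+1},\dots,u_n),\qquad g=\Phi(\bu)=F(\bu).$$
Then $\Phi$ is a small polynomial. No nonempty subsum of $F(\bu)$ vanishes identically. Hence $g\not\equiv0$, and the same monomials in $x_1,\dots,x_k$ occur in $\Phi$ as in $F$. In particular, $\Phi$ has no monomial factor. It has no repeated factor either. Such a factor would involve some $x_i$, and the discriminant of $\Phi$ in $x_i$ would be zero. But the value of this discriminant at $\bu$ is, up to a power of $u_i$, equal to $\Delta_{F,e_i}(\bu)\not\equiv0$, where $e_i$ is the $i$-th standard basis vector.

Apply Lemma~\ref{borel} and Theorem~\ref{key} to $\Phi$, with $L=\lceil2\binom{n+d}n/\epsilon\rceil$. One of the following two cases occurs.

\smallskip
{\it Case 1: the conclusion of Lemma~\ref{borel}(a) and the inequality of Theorem~\ref{key} both hold.}
Let $g_1,\dots,g_q$ be the values at $\bu$ of the terms of $\Phi$, so that $q\le\binom{n+d}n$. For $a\in I$, the monomial $\bu^a$ is a small multiple of one of the $g_j$. Hence
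$$\frac{\bu^a}g=\sum_{i=0}^{q-1}c_{ia}\frac{g^{(i)}}g\qquad\text{with small }c_{ia}.$$
By \eqref{LDL}, these functions have proximity functions at most $\cE(r)$. For $i<q$, the pole order of $g^{(i)}/g$ is at most $1$ at a simple zero of $g$. It is at most $q$ at a multiple zero of $g$ or a point of $S$, and there are no other poles. Applying \eqref{jensen} to the functions $\bu^a/g$, we obtain
$$T_{F,\bu}(r)\lexc N_g^{(1)}(0,r)+qN_g^{\rm mult}(r)+\cE(r)\lexc N_g^{(1)}(0,r)+\frac\epsilon2T_\bu(r)+\cE(r).$$
This gives \eqref{claim}.

\smallskip
{\it Case 2: \eqref{star} holds.}
Dividing $b$ by the greatest common divisor of its entries does not increase $T_{\bu^b}$, so we may assume that $b$ is primitive. By the Euclidean algorithm, there is a basis $\gamma_1,\dots,\gamma_k$ of $\ZZ^k$ with $\gamma_k=b$ and all $|\gamma_i|$ bounded. Put $\gamma_i=e_i$ for $i>k$. Let $\Gamma\in{\rm GL}_n(\ZZ)$ be the matrix with rows $\gamma_i$, and put
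$$\bx^\Gamma=(\bx^{\gamma_1},\dots,\bx^{\gamma_n}),\qquad\bv=\bu^\Gamma.$$
The substitution $\bx\mapsto\bx^\Gamma$ is an automorphism of the ring of Laurent polynomials. Hence there is a non-constant polynomial $\tilde F$ of bounded degree, without monomial or repeated factors, such that
\begin{equation}\label{change}
\tilde F(\bx^\Gamma)=\bx^\mu F(\bx)\qquad\text{for some }\mu\in\ZZ^n.
\end{equation}
The tuples $\bu$ and $\bv$ have the same set $S$ of zeros and poles, and $v_k=\bu^b$ is small. So, for an integer $\kappa\ge1$ effectively computable from $n$, $d$ and $\epsilon$,
\begin{equation}\label{compare}
\begin{aligned}
T_{\tilde F,\bv}(r)&=T_{F,\bu}(r)+O(1),&\quad N^{(1)}_{\tilde F(\bv)}(0,r)&\le N^{(1)}_{F(\bu)}(0,r)+N_S(r),\\
T_\bv(r)&\le\kappa T_\bu(r)+O(1),&E_{k-1,\bv}(r)&\lexc\cE(r).
\end{aligned}
\end{equation}

Let $\tilde B$ and $\tilde C$ be given by the induction hypothesis for $k-1$, for the bound on $\deg\tilde F$, and for $\epsilon/(2\kappa)$. They are bounded and do not depend on $B$. Choose a bounded $B\ge1$ such that $|\Gamma\beta|\le\tilde B$ implies $|\beta|\le B$, for each of the finitely many matrices $\Gamma$ that can occur.

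By \eqref{change}, the subsums of $\tilde F(\bv)$ are those of $F(\bu)$ multiplied by $\bu^\mu$. Substituting $x_iw^{\beta_i}$ for $x_i$ in \eqref{change} shows that $\Delta_{\tilde F,\Gamma\beta}(\bv)$ equals $\Delta_{F,\beta}(\bu)$ multiplied by a power of $\bu^\mu$. Hence $R_{\tilde F,\tilde B}(\bv)\not\equiv0$, and the induction hypothesis gives
$$T_{\tilde F,\bv}(r)\lexc N^{(1)}_{\tilde F(\bv)}(0,r)+\frac\epsilon{2\kappa}T_\bv(r)+\tilde CE_{k-1,\bv}(r).$$
Together with \eqref{compare}, this proves \eqref{claim}.
\end{proof}

\section{Proof of the main theorem}\label{mainsection}

\begin{proof}[Proof of the Main Theorem]
By general position, $G$ does not vanish at any point where $n$ of the $H_i$ meet. So each of $x_0^d,\dots,x_n^d$ occurs in $G$. The polynomial $F=G(1,x_1,\dots,x_n)$ has degree $d$ and no monomial or repeated factors. Let $B$ and $C$ be given by Theorem~\ref{abc} for $\epsilon/(3n)$, and put
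$$\ell=\Big\lceil\frac{3(n+1)C}\epsilon\Big\rceil,\qquad Z=H_0\cup\dots\cup H_n\cup\overline{\{R_{F,B}=0\}},$$
where $R_{F,B}$ is the polynomial \eqref{R} and the closure is taken in $\PP^n(\CC)$.

Let $f$ be as in the statement and put $u_i=f_i/f_0$. Since $f(\CC)\not\subset Z$, no $f_i$ vanishes identically and $R_{F,B}(\bu)\not\equiv0$. We have $T_\bu(r)\le nT_f(r)+O(1)$. The largest absolute value at $\mathbf f$ of a monomial occurring in $G$ is $\max_i|f_i|^d$, so $T_{F,\bu}(r)=dT_f(r)+O(1)$. The assumption on multiplicities gives
$$N_S(r)\le\frac1\ell\sum_{i=0}^nN_{f_i}(0,r)\le\frac{n+1}\ell T_f(r)+O(1).$$
Every zero of $F(\bu)=G(\mathbf f)/f_0^d$ is a zero of $G(\mathbf f)$. Theorem~\ref{abc} therefore yields
$$dT_f(r)\lexc N^{(1)}_{G(\mathbf f)}(0,r)+\frac{2\epsilon}3T_f(r)+O(1).$$
Since $T_f(r)\to\infty$, this proves (ii). It also proves (i), because $N_{G(\mathbf f)}(0,r)\le dT_f(r)+O(1)$ by the first main theorem.
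\end{proof}

\section{Toric varieties}\label{toricsection}

\begin{proof}[Proof of Theorem~\ref{toric}]
We may assume that $D\ne0$. By general position, $D$ contains no fixed point of the torus. It therefore contains no nonempty closed invariant subset of $X$. In particular, $D$ is the closure of a divisor $\{F=0\}$ of $\mathbb G_m^n$, where $F=\sum_{a\in I}\alpha_a\bx^a$ is as in Theorem~\ref{abc}.

The order of $F$ along a boundary divisor is the least order of its monomials. So the functions $\bx^a/F$, $a\in I$, are sections of $\mathcal O(D)$, and their zero divisors lie in the boundary. Their common zero set is invariant. It is contained in $D$, since $\sum_a\alpha_a\bx^a/F=1$, and hence it is empty. For a non-constant curve $f$ not contained in $D_0$, with torus coordinates $\bu$, it follows that $T_{D,f}(r)=T_{F,\bu}(r)+O(1)$.

As $A$ is big, some positive multiple of $A$ is linearly equivalent to the sum of an ample divisor and an effective divisor $Y$. So there is a constant $c>0$, independent of $f$, such that $T_\bu(r)$ and $T_{D_0,f}(r)$ are at most $cT_{A,f}(r)+O(1)$ when $f(\CC)\not\subset D_0\cup Y$. Take $B$ and $C$ from Theorem~\ref{abc} for $\epsilon/(3c)$, and put
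$$\ell=\lceil3c(C+1)/\epsilon\rceil,\qquad Z=D_0\cup Y\cup\overline{\{R_{F,B}=0\}}.$$
For $f$ as in the statement we have $S=f^{-1}(D_0)$. Therefore
$$N_S(r)\le\frac c\ell T_{A,f}(r)+O(1),\qquad N^{(1)}_{F(\bu)}(0,r)\le N_f^{(1)}(D,r)+N_S(r),$$
and Theorem~\ref{abc} gives
$$T_{D,f}(r)\lexc N_f^{(1)}(D,r)+\frac{2\epsilon}3T_{A,f}(r)+O(1).$$
Both assertions follow, since $T_{A,f}(r)\to\infty$ and $N_f(D,r)\le T_{D,f}(r)+O(1)$.
\end{proof}

\end{document}
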